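\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{A short proof of the Fibonacci bound for the period\\ of a word defined by $n$ restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Periodic words enter the theory of monomial algebras through the algebras~$A_u$, see~\cite{BBL}. Here $u$ is a word that is not a proper power, and $A_u$ is the quotient of a free algebra by all monomials absent from $u^\infty=\dots uuu\dots$. Finitely many of these monomials already generate the ideal of relations, and one may ask how few are enough. In terms of words: if forbidding $n$ subwords leaves $u^\infty$ as the only two-sided infinite word, how long can $u$ be?

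Over two letters the answer is the Fibonacci number~$F(n)$. We give a short self-contained proof of the upper bound (Theorem~\ref{main}). The period is cut at the two occurrences of its longest repeated subword. One of the pieces turns out to be the period of a word defined by at most $n-1$ restrictions, and the other the period of a word defined by at most $n-2$. The bound follows by induction. The same argument gives the exact bound for every alphabet (Theorem~\ref{many}).

Exponential estimates were obtained by Chelnokov~\cite{cheln}. The exact bound is due to Lavrov~\cite{lavrov,lavrov2} and to Bogdanov and Chelnokov~\cite{BC}. Lavrov follows the whole evolution of the Rauzy graphs of the word, reorders its steps, and estimates the growth of the graphs over groups of steps. Bogdanov and Chelnokov order the bispecial subwords by frequency. They match each violation of the Fibonacci inequality with two compensating terms, and then bound the resulting sequences by a series of rearrangements. In the induction below there are no violations to compensate, and each step uses a single graph, a cycle with two chords.

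Several ingredients are borrowed. Lemma~\ref{least} is from~\cite{cheln}, and we prove it by a gluing argument found in~\cite{lavrov}. Counting occurrences on a period follows~\cite{BC}, and Proposition~\ref{third} was suggested by~\cite[Proposition~3.11]{BC}. Cutting a cycle at a repeated subword is a standard operation on de Bruijn and Rauzy graphs. Saari~\cite{saari} used a splitting into two shorter words to obtain a Fibonacci bound in a different problem, on Lyndon subwords. What is new here is the count of restrictions for the two pieces, Theorem~\ref{split}.

\section{Preliminaries}

Words are taken over a finite alphabet~$X$. Until Section~\ref{alph} we have $X=\{a,b\}$. We write $|w|$ for the length of~$w$ and $\Lambda$ for the empty word. A {\em subword} is a block of consecutive letters. An {\em infinite word} is always infinite in both directions and is considered up to a shift. A nonempty finite word is {\em primitive} if it is not a power of a shorter word. The cyclic shifts of a primitive word are primitive and pairwise distinct.

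\begin{df}
  A {\em system of restrictions} is a finite set~$V$ of finite words. A word {\em satisfies}~$V$ if none of its subwords lies in~$V$. The system {\em defines} an infinite word~$W$ if $W$ satisfies~$V$ and no other infinite word does.
\end{df}

\begin{df}
  A finite word is a {\em canonical restriction} for~$W$ if it does not occur in~$W$ but all its proper subwords do. The set of canonical restrictions is denoted by~$C(W)$.
\end{df}

Thus a canonical restriction is either a letter absent from~$W$, or a word $cwd$ with $c,d\in X$ such that $cw$ and $wd$ occur in~$W$ while $cwd$ does not. Every finite word absent from~$W$ contains a canonical restriction, for instance its shortest subword absent from~$W$.

\begin{lm}[\cite{cheln}]
  \label{least}
  If $V$ defines $W$, then $|C(W)|\leq |V|$.
\end{lm}

\begin{proof}
In each word of~$V$ choose a subword belonging to~$C(W)$. It suffices to show that every $f\in C(W)$ gets chosen.

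If $f$ is a letter, put $U=f^\infty$. If $f=cwd$, write $W=P\,cw\,Q'=P'\,wd\,Q$ and put $U=P\,cwd\,Q$. In both cases every finite subword of~$U$ either occurs in~$W$ or contains~$f$. So $f$ is the only element of~$C(W)$ occurring in~$U$. Since $U\neq W$, some word of~$V$ occurs in~$U$, and the subword chosen in it must be~$f$.
\end{proof}

The Fibonacci numbers are indexed so that $F(0)=F(1)=1$ and $F(n)=F(n-1)+F(n-2)$. Our goal is the following statement.

\begin{thm}[\cite{lavrov,BC}]
  \label{main}
  Let $|X|=2$. If $u$ is primitive and a system of restrictions~$V$ defines~$u^\infty$, then $|u|\leq F(|V|)$.
\end{thm}

It will be deduced from the next theorem. Both are proved in Section~\ref{bound}.

\begin{thm}
  \label{split}
  Let $u$ be primitive, $|u|\geq 3$, and $n=|C(u^\infty)|$. Then some cyclic shift of~$u$ is a product $xy$ of two primitive words such that $x^\infty$ is defined by at most $n-1$ restrictions and $y^\infty$ by at most $n-2$.
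\end{thm}

\begin{example}
The bound of Theorem~\ref{main} is known to be attained. Put $u_0=b$, $u_1=a$ and $u_{n+1}=u_nu_{n-1}$. For $n\geq1$ the word $u_n$ is primitive of length~$F(n)$, and $u_n^\infty$ is defined by $n$ restrictions~\cite{lavrov2}; see also \cite{cheln,BC,FRR}. This fact is not used in the proofs.
\end{example}

\section{Combinatorics}
\label{comb}

Fix a primitive word~$u$ of length $N\geq 3$, and let $W=u^\infty=\dots W_{-1}W_0W_1\dots$. A word~$w$ {\em occurs at position}~$i$ if $w=W_i\dots W_{i+|w|-1}$. Positions are taken modulo~$N$.

\begin{df}
  The {\em significance} $z(w)$ is the number of positions at which $w$ occurs; in particular, $z(\Lambda)=N$. The word~$w$ is {\em repeated} if $z(w)\geq 2$.
\end{df}

Since $u$ is primitive, every repeated word is shorter than~$N$. Fix a longest repeated word~$v$ and put $\ell=|v|$. Let $e_i$ be the word of length $\ell+1$ at position~$i$. By the choice of~$v$, the words $e_0,\dots,e_{N-1}$ are pairwise distinct. In particular, different occurrences of~$v$ are followed by different letters. As there are only two letters, $z(v)=2$.

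Choose the origin so that $v$ occurs at positions $0$ and~$m$, where $0<m<N$, and cut the period there:
$$
  x=W_0\dots W_{m-1},\qquad y=W_m\dots W_{N-1}.
$$
The situation is symmetric: moving the origin to~$m$ exchanges $x$ and~$y$. Put
$$
  f_x=W_{m-1}\,v\,W_{\ell},\qquad f_y=W_{N-1}\,v\,W_{m+\ell}.
$$
The word $f_x$ has length $\ell+2$, begins with $e_{m-1}$ and ends with~$e_0$. The only subword of~$W$ of this length beginning with~$e_{m-1}$ ends with $e_m\neq e_0$. Hence $f_x\in C(W)$. Likewise $f_y$, which begins with $e_{N-1}$ and ends with~$e_m$, lies in~$C(W)$, and $f_y\neq f_x$. Let
$$
  C'=C(W)\setminus\{f_x,f_y\}.
$$

We first show that adding one word to~$C'$ is enough to define either $x^\infty$ or~$y^\infty$.

\begin{prop}
  \label{cycles}
  The words $x$ and $y$ are primitive. Suppose that $z(t)=1$ and $|t|\leq\ell+1$, and let $j$ be the position of~$t$, $0\leq j<N$. Then $C'\cup\{t\}$ defines $x^\infty$ if $j\geq m$, and defines $y^\infty$ if $j<m$.
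\end{prop}

\begin{proof}
If $cwd\in C(W)$ with $c,d\in X$, then $w$ is repeated, since otherwise its only occurrence would be both preceded by~$c$ and followed by~$d$. So all canonical restrictions have length at most $\ell+2$. Consequently, an infinite word satisfies~$C'$ if and only if each of its subwords of length $\ell+2$ occurs in~$W$ or equals $f_x$ or~$f_y$. Equivalently, its successive subwords of length $\ell+1$ form a two-sided infinite walk in the graph consisting of the cycle
$$
  e_0\to e_1\to\dots\to e_{N-1}\to e_0
$$
and the two chords $e_{m-1}\to e_0$ and $e_{N-1}\to e_m$.

The chords close up the cycles $(e_0,\dots,e_{m-1})$ and $(e_m,\dots,e_{N-1})$, which spell $x^\infty$ and~$y^\infty$. Thus $x^\infty$ has $|x|$ distinct subwords of length $\ell+1$, so $x$ is primitive. The same holds for~$y$.

The only vertex beginning with~$t$ is~$e_j$, so forbidding~$t$ means that the walk avoids~$e_j$. By symmetry assume $j\geq m$. A walk visiting $e_i$ with $m\leq i<j$ is forced to go on to~$e_j$, and a walk visiting $e_i$ with $j<i<N$ must have come through~$e_j$. So the only walk avoiding~$e_j$ runs around the first cycle, and it spells~$x^\infty$.
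\end{proof}

Next we choose the added word so that it makes one more restriction redundant.

\begin{prop}
  \label{third}
  Some $f\in C'$ has a subword~$t$ with $z(t)=1$ and $|t|\leq\ell+1$.
\end{prop}

\begin{proof}
Recall that $z(v)=2<z(\Lambda)$. Write $v=gs$, where $s$ is the longest suffix of~$v$ with $z(s)>2$. Then $g$ is nonempty; let $c$ be its last letter. We have $z(cs)=2$, so $cs$ occurs only at the ends of the two occurrences of~$v$. These are followed by different letters, whence
\begin{equation}
  \label{once}
  z(csh)\leq 1\quad\text{for every nonempty word } h.
\end{equation}

Since $xy$ is primitive, $x\neq y$, and by symmetry we may assume $g\neq x$. Put $p=|g|$. Then $0<p\leq\ell<N$, and $p\neq m$ because $g$ and $x$ both occur at position~$0$. Thus $v$ does not occur at position~$p$. The word~$s$ does occur there, preceded by~$c$.

Let $w$ be the longest repeated word occurring at position~$p$, and let $d$ be the letter following this occurrence. Then $w$ begins with~$s$, and $w\neq v$. The word $t=wd$ satisfies $z(t)=1$ and $|t|\leq\ell+1$.

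If $w=s$, then $z(cw)=2<z(w)$. Otherwise $z(cw)\leq1<z(w)$ by~\eqref{once}. In either case $c'w$ occurs in~$W$ for some letter $c'\neq c$. But the only occurrence of $wd$ is preceded by~$c$. Therefore $f=c'wd$ is a canonical restriction. It differs from $f_x$ and~$f_y$ because $w\neq v$.
\end{proof}

\section{Estimates}
\label{bound}

It remains to count the restrictions.

\begin{proof}[Proof of Theorem~\ref{split}]
In the notation of Section~\ref{comb} we have $|C'|=n-2$. Take $f$ and~$t$ from Proposition~\ref{third}. Exchanging $x$ and~$y$ if necessary, assume that the position of~$t$ is one of $0,\dots,m-1$. By Proposition~\ref{cycles}, the words $x$ and $y$ are primitive, $C'\cup\{e_m\}$ defines~$x^\infty$, and $C'\cup\{t\}$ defines~$y^\infty$. Each of these systems has $n-1$ elements. A word avoiding~$t$ also avoids~$f$, so $f$ can be dropped from the second system, leaving $n-2$ elements.
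\end{proof}

\begin{example}
For $u=abaab$ we have $C(W)=\{bb,\,aaa,\,aabaa,\,babab\}$. Here $v=aba$, $x=aba$, $y=ab$ and $C'=\{bb,\,aaa\}$. Proposition~\ref{third} gives $f=aaa$ and $t=aa$. The system $\{bb,\,aaa,\,abab\}$ defines $(aba)^\infty$, and $\{bb,\,aa\}$ defines $(ab)^\infty$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n=|C(u^\infty)|$. By Lemma~\ref{least} we have $F(n)\leq F(|V|)$, so it is enough to show that $|u|\leq F(n)$. We use induction on~$|u|$. The case $|u|=1$ is trivial. If $|u|=2$, then $u^\infty=(ab)^\infty$ has the canonical restrictions $aa$ and~$bb$, so $F(n)\geq F(2)=2$. If $|u|\geq3$, take $x$ and~$y$ from Theorem~\ref{split}. They are primitive and shorter than~$u$, so the induction hypothesis gives
\[
  |u|=|x|+|y|\leq F(n-1)+F(n-2)=F(n).\qedhere
\]
\end{proof}

\section{Larger alphabets}
\label{alph}

Lavrov~\cite{lavrov2} states the bound $F(|V|)$ for an arbitrary alphabet and outlines a reduction to two letters. The induction above applies directly and takes the number of letters into account.

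\begin{thm}
  \label{many}
  Let $|X|=k\geq2$. If $u$ is primitive and $V$ defines~$u^\infty$, then $|V|\geq k-1$ and $|u|\leq F(|V|-k+2)$.
\end{thm}

\begin{proof}
Lemma~\ref{least} does not depend on the alphabet. In Section~\ref{comb} the assumption $|X|=2$ served only to give $z(v)=2$, and this equality was needed only in Proposition~\ref{third}. Suppose instead that $v$ occurs at a third position $p\neq 0,m$. The word $f=W_{p-1}\,v\,W_\ell$ begins with~$e_{p-1}$ and ends with $e_0\neq e_p$, so it is a canonical restriction for the same reason as~$f_x$. It lies in~$C'$, since $e_{p-1}$ differs from $e_{m-1}$ and~$e_{N-1}$. Thus Proposition~\ref{third} holds with $t=e_0$, and Theorem~\ref{split} is true over every alphabet.

Now put $n=|C(u^\infty)|\leq|V|$ and use induction on~$|u|$. If $|u|=1$, the absent letters give $n\geq k-1$. If $|u|=2$, the absent letters and the squares of the two present ones give $n\geq k$. The claim follows in both cases. If $|u|\geq3$, then Theorem~\ref{split} and the induction hypothesis give $n-2\geq k-1$ and
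\[
  |u|\leq F(n-k+1)+F(n-k)=F(n-k+2)\leq F(|V|-k+2).\qedhere
\]
\end{proof}

\begin{remark}
The bound is attained for every value $|V|\geq k-1$: forbid $k-2$ of the letters and use the Fibonacci words~$u_n$ in the remaining two.
\end{remark}

\end{document}
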